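\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cM{{\mathcal M}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\KK{{\mathbb K}}
\newcommand\DD{{\mathbb D}}
\newcommand\AAA{{\mathbb A}}
\DeclareMathOperator{\Char}{Char}

\title[An essential coordinate component]
{An essential coordinate component and the cubic Chebyshev polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Carmona and Cogolludo found a Zariski pair of sextics whose
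characteristic varieties differ only by an essential coordinate
component. In this note we reprove their result by hand. In suitable
coordinates both curves are given by $u(u^2-2T(x)u+1)=0$, where $T$ is
the cubic Chebyshev polynomial, and one short recursion yields both
fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC\subset\PP^2$ be the union of a curve with $r$ irreducible
components and a transversal line $\cC_0$, and let
$G:=\pi_1(\PP^2\setminus\cC)$. Conjugation by meridians of the $r$
components makes $M:=G'/G''$ a module over
$\Lambda:=\ZZ[t_1^{\pm1},\dots,t_r^{\pm1}]$. For a field $\KK$, the
\emph{characteristic variety} $\Char_k(\cC,\KK)\subset(\KK^*)^r$ is the
reduced support of $\wedge^k(M\otimes\KK)$, see~\cite{Libgober}.

\begin{definition}
An irreducible component of $\Char_k(\cC,\KK)$ is \emph{coordinate} if it
lies in one of the subtori $\{t_j=1\}$. It is \emph{essential} if, for
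every $j$, it is not contained in the $k$-th characteristic variety of
the curve obtained by deleting the $j$-th component, this variety being
placed in $\{t_j=1\}$.
\end{definition}

Libgober~\cite{Libgober} computed the non-coordinate components from the
position of the singular points. Artal, Carmona and
Cogolludo~\cite{ACC} showed that essential coordinate components can be
the only difference between the characteristic varieties of two curves
with the same combinatorics. Their example lies in the space $\cM$ of
sextics $\cC_2\cup\cC_4$ such that:
\begin{itemize}
\item $\cC_2$ is a smooth conic;
\item $\cC_4$ is a quartic, necessarily irreducible, whose singular points
are a node $P$ and a cusp $Q$ of type $\AAA_4$;
\item the two curves meet only at $Q$ and at one more point $R$, where
the sextic has types $\DD_7$ and $\AAA_{11}$ respectively.
\end{itemize}
The variable $t_1$ will belong to the conic and $t_2$ to the quartic.

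\begin{theorem}[{\cite[Section 3]{ACC}}]\label{thm-main}
The space $\cM$ consists of two $PGL(3,\CC)$-orbits, with representatives
$\cC_6^{(1)}$ and $\cC_6^{(2)}$. Let $\cC^{(i)}$ be the union of
$\cC_6^{(i)}$ and any transversal line, and
$G^{(i)}:=\pi_1(\PP^2\setminus\cC^{(i)})$.
\begin{enumerate}
\item\label{main-groups} For suitable meridians $e_1$ of the conic and
$e_2$ of the quartic,
\begin{align*}
G^{(1)}&=\langle e_1,e_2 : [e_2,e_1^2]=1,\ (e_1e_2)^2=(e_2e_1)^2,\
[e_1,e_2^2]=1\rangle,\\
G^{(2)}&=\langle e_1,e_2 : [e_2,e_1^2]=1,\ (e_1e_2)^2=(e_2e_1)^2\rangle.
\end{align*}
\item\label{main-char} If $\operatorname{char}\KK\neq2$, then
\[
\Char_1(\cC^{(1)},\KK)=\emptyset,\qquad
\Char_1(\cC^{(2)},\KK)=\{(-1,1)\},
\]
and $(-1,1)$ is an essential coordinate component. In characteristic $2$
both varieties are $\{(1,1)\}$. The varieties $\Char_k$, $k\geq2$, are
empty.
\item\label{main-pair} The complements of $\cC_6^{(1)}$ and $\cC_6^{(2)}$
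have non-isomorphic fundamental groups, and so do those of $\cC^{(1)}$
and $\cC^{(2)}$. In particular both pairs are Zariski pairs.
\end{enumerate}
\end{theorem}

In~\cite{ACC} the curves are classified by a Cremona transformation and
the group law of a nodal cubic. Two braid monodromies are then read from
real pictures, and the resulting presentations are reduced with GAP.
Later, Artal, Cogolludo and Libgober~\cite{ACL1} accounted for the point
$(-1,1)$ by an orbifold pencil. Their argument rests on the general
theorem of~\cite{ACL2} relating depth to pencils, and it does not
determine the groups.

We prove all of Theorem~\ref{thm-main} from one observation. The conic and
the quartic are disjoint outside the line $QR$, and this forces a Pell
equation whose solution is the cubic Chebyshev polynomial. The equation
classifies the curves. It also puts the points of the quartic at
$e^{\pm3i\theta}$ and the point of the conic at $0$, over $x=\cos\theta$,
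for both curves at once. The monodromy is therefore explicit, and neither
pictures nor a computer are needed. Besides the homotopy sequence of a
bundle we use two classical facts, see~\cite{Cogolludo}:
\begin{itemize}
\item removing a connected closed complex hypersurface $H$, assumed
smooth, from a connected complex manifold gives a surjection of
fundamental groups whose kernel is normally generated by a meridian
of~$H$;
\item (Zariski) the fundamental group of the complement of a plane curve
is generated by loops in a generic line.
\end{itemize}

The framework is the Zariski--van Kampen method, and the projection from
$Q$ is the one used in~\cite{ACC}. Our treatment of vertical asymptotes,
by a birational change of the fibre coordinate and explicit transversal
discs, is a special case of Degtyarev's trigonal models and
slopes~\cite{Degtyarev}. Equations with separated variables, like our
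$u+u^{-1}=2T(x)$, are known to be well suited to this method, see the work
of Eyral and Oka on join-type curves~\cite{EO}. The relation between
Pell's equation and Chebyshev polynomials is classical,
cf.~\cite{Zapponi}. What we add is the normal form~\eqref{eq-cheb} for this
pair and the computation based on it.

Section~\ref{sect-pair} contains the normal form and the classification.
The groups are computed in Section~\ref{sect-groups}, and the
characteristic varieties in Section~\ref{sect-char}.

\section{Equations for the pair}\label{sect-pair}

Let $T(x):=4x^3-3x$, so that
\[
T(\cos\theta)=\cos3\theta,\qquad T^2-1=(x^2-1)(4x^2-1)^2.
\]
Fix $a=\pm\frac12$ and put $\kappa:=T(a)/(a-1)\neq0$. In the affine plane
with coordinates $(x,z)$ define
\begin{align*}
F_2&:=(x-a)z+\kappa, & u&:=(x-1)F_2,\\
F_4&:=w^2-16(x^2-1)(x+a)^2, & w&:=\frac{u-T(x)}{x-a}.
\end{align*}
We have $T(x)-T(a)=4(x-a)^2(x+2a)$ and
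\begin{equation}\label{eq-slope}
u-T(a)=(x-a)\bigl((x-1)z+\kappa\bigr).
\end{equation}
Hence $w=(x-1)z+\kappa-4(x-a)(x+2a)$ is a polynomial, $F_4$ has degree
four, and
\begin{equation}\label{eq-cheb}
(x-a)^2F_4=u^2-2T(x)u+1.
\end{equation}
Let $\cC_6^{(1)}$ and $\cC_6^{(2)}$ be the projective closures of
$\{F_2F_4=0\}$ for $a=\frac12$ and $a=-\frac12$ respectively.

\begin{proposition}\label{prop-class}
Both curves belong to $\cM$, and every member of $\cM$ is projectively
equivalent to one of them.
\end{proposition}

\begin{proof}
By~\eqref{eq-cheb}, $F_2$ and $F_4$ have no common affine zero. Their
leading forms are
\begin{equation}\label{eq-leading}
xz\qquad\text{and}\qquad x^2z(z-8x).
\end{equation}
So the curves meet only at the points at infinity $Q$ of the $z$-axis and
$R$ of the $x$-axis, and the quartic is smooth at infinity away from $Q$.
The polynomial $F_4$ has no zero on $x=1$, and $(x,w)$ are coordinates off
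this line. Thus the quartic is irreducible and rational, and its only
affine singularity is a node over $x=-a$. The point $Q$ is double with
tangent cone $(x-1)^2$. It is unibranch, since $x=1$ is a simple root of
$(x^2-1)(x+a)^2$. The genus formula gives it $\delta$-invariant $2$, so it
has type $\AAA_4$. The conic is smooth and its tangent at $Q$ is $x=a$.
The sextic therefore has a $\DD_7$ at $Q$, where the intersection number
is $2$. The intersection number at $R$ is then $6$, which gives an
$\AAA_{11}$.

Conversely, take a member of $\cM$. Choose $QR$ as the line at infinity
and $Q$ as the common point of the vertical lines. By B\'ezout's theorem,
$QR$ does not contain $P$ and is tangent at $Q$ to neither component. Let
$x=a$ and $x=b$ be the tangents at $Q$ to the conic and to the quartic;
$a\neq b$ because the type is $\DD_7$. The line $x=b$ has contact $4$ with
the quartic at $Q$, so it meets it nowhere else. We can therefore write
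the equations as
\[
F_2=(x-a)z+r(x),\qquad F_4=w^2-d(x),\qquad w=(x-b)z+p(x),
\]
with $\deg r,\deg p\leq2$, $r(a)\neq0$ and $d\neq0$. Here $d(b)=0$, since
$Q$ is unibranch, and the abscissa $n\neq b$ of $P$ is a double root
of~$d$.

Put $u:=(x-b)F_2$ and $g:=u-(x-a)w=(x-b)r-(x-a)p$. Then $g$ is a
polynomial in $x$ of degree at most $3$, and
\[
(x-a)^2F_4=u^2-2gu+\bigl(g^2-(x-a)^2d\bigr).
\]
The last bracket has no root $x\neq a$, for such a root would give an
affine point of both components. It does not vanish at $a$ either, as
$g(a)=(a-b)r(a)$. It is thus a constant $\lambda^2\neq0$, and we get Pell's
equation
\[
(g-\lambda)(g+\lambda)=(x-a)^2d.
\]
The factors on the left are coprime, of degree at most $3$, and their
product is divisible by $(x-a)^2(x-n)^2$. So $a\neq n$, and $a$ and $n$ are
double roots of different factors. That is, $g$ is a cubic with critical
points $a,n$ and critical values $\pm\lambda$.

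Choose the coordinate $x$ so that $n=-a=\pm\frac12$. Then
$g=\pm\lambda T$ and $d=16\lambda^2(x^2-1)(x+a)^2$, whence $b=\pm1$.
Replacing $x$ by $-x$ if necessary and rescaling $z$, we obtain $b=1$ and
$g=T$. Finally, adding to $z$ a polynomial in $x$ of degree at most one
makes $r$ constant, and $g(a)=(a-1)r$ gives $r=\kappa$.
\end{proof}

\begin{remark}
The numbering agrees with~\cite{ACC}. In the coordinates $(y,z)$ used
there, $R$ lies over $y=0$ and the cuspidal tangent is $y=\infty$. The two
quartics have discriminants $\frac{27}4(y+1)^2(4y+3)$ and
$\frac94(y+1)^2(4y+1)$, and the conics have asymptotes $y=-3$ and
$y=-\frac13$. Our coordinate is therefore $x=1+\frac3{2y}$ for the first
curve and $x=1+\frac1{2y}$ for the second, which gives $a=\frac12$ and
$a=-\frac12$.
\end{remark}

\section{Fundamental groups}\label{sect-groups}

We first work in $U:=\CC^2\setminus\{F_2F_4=0\}$, whose line at infinity
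$QR$ is not transversal. Paths are composed from left to right, and circles
are run counterclockwise.

\begin{proposition}\label{prop-affine}
The group $\pi_1(U)$ is generated by a meridian $c$ of the conic and a
meridian $m$ of the quartic. With $m_j:=c^jmc^{-j}$, a complete set of
relations is
\begin{equation}\label{eq-rel}
m_2=m_0,\qquad [m_0,m_1]=1,
\end{equation}
together with $m_0^2=m_1^2$ when $a=\frac12$.
\end{proposition}

\begin{proof}
The roots of $T^2-1$ are
\[
s_0=-1,\qquad s_1=-\tfrac12,\qquad s_2=\tfrac12,\qquad s_3=1,
\]
and $T(s_k)=(-1)^{k+1}$. Let $U^\circ$ be $U$ with the four lines $x=s_k$
removed.

\begin{step} The fibration.\end{step}

On $U^\circ$ we use the coordinates $(x,u)$. By~\eqref{eq-cheb}, $U^\circ$
is a bundle over $\CC\setminus\{s_0,\dots,s_3\}$. Its fibre is the
$u$-plane punctured at $0$ (the conic) and at the two roots of
$u^2-2T(x)u+1$ (the quartic). For $x\in[-1,1]$ these roots lie on the unit
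circle. Without changing the homotopy type, we restrict the bundle to a
neighbourhood of $[-1,1]$ so thin that the roots satisfy $|u|>\frac12$.
Then $u=\frac12$ is a section. We take base points on it and use it to
lift paths from the base.

Let $x$ lie in one of the intervals $(s_k,s_{k+1})$. For $j\in\ZZ$ let
$\phi_j\in(j\pi,(j+1)\pi)$ be the solution of $\cos\phi_j=T(x)$; the roots
are the points $e^{i\phi_j}$. Let $c$ be the circle $|u|=\frac12$. Let
$\mu_j$ be the meridian of $e^{i\phi_j}$ whose tail follows this circle
through the angle $\phi_j$ and then runs radially outwards. These loops
vary continuously with $x$ in the interval. They satisfy
\[
\mu_{j+2}=c\mu_jc^{-1},
\]
and $c,\mu_j,\mu_{j+1}$ is a free basis of the group of the fibre for
every~$j$.

As $x\to s_k$, the angles $\phi_k$ and $\phi_{k+1}$ both tend to
$(k+1)\pi$. Fix a small $\delta>0$, and let $(A_k,B_k)$ be the pair
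$(\mu_k,\mu_{k+1})$ over $s_k-\delta$, or over $s_0+\delta$ if $k=0$. In the
plane of $\phi=-i\log u$ the two tails come down vertically from above,
that of $A_k$ on the left. Hence $A_kB_k$ is the circle
$|u-T(s_k)|=\frac12$, reached along $|u|=\frac12$.

When $T(x)$ turns once counterclockwise around $T(s_k)$, the two
punctures make a counterclockwise half turn, the right one passing above
the left one. This carries $B_k$ to $A_k$ and preserves $c$ and $A_kB_k$.
So it induces
\[
h_k\colon\quad c\mapsto c,\qquad A_k\mapsto A_kB_kA_k^{-1},\qquad
B_k\mapsto A_k.
\]
Let $\gamma_k$ be the circle $|x-s_k|=\delta$. Since $T$ is regular at
$s_0,s_3$ and has simple critical points at $s_1,s_2$, every loop $y$ of
the fibre satisfies
\begin{equation}\label{eq-monodromy}
\gamma_k^{-1}y\gamma_k=
\begin{cases}
h_k(y)& k=0,3,\\
h_k^2(y)& k=1,2.
\end{cases}
\end{equation}

\begin{step} The recursion.\end{step}

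We identify the four fibres by moving along the real axis and passing
below $s_1$ and $s_2$. The $\gamma_k$ then form a free basis of the group
of the base. As the bundle has a section, $\pi_1(U^\circ)$ is generated by
$c,A_0,B_0,\gamma_0,\dots,\gamma_3$, with defining
relations~\eqref{eq-monodromy}.

While $x$ passes below $s_k$, $k=1,2$, the value $T(x)$ makes one
counterclockwise turn around $T(s_k)$. So, in terms of the loops $\mu_j$
over $s_k+\delta$, we have $A_k=\mu_k\mu_{k+1}\mu_k^{-1}$ and $B_k=\mu_k$.
The next pair is $(\mu_{k+1},c\mu_kc^{-1})$. Thus
$(A_1,B_1)=(B_0,cA_0c^{-1})$ and
\begin{equation}\label{eq-recursion}
(A_{k+1},B_{k+1})=(B_k^{-1}A_kB_k,\ cB_kc^{-1}),\qquad k=1,2.
\end{equation}

\begin{step} Putting back the four lines.\end{step}

To obtain $\pi_1(U)$ we kill one meridian of each line $x=s_k$. The
boundary of any disc in $U$ which is a graph $z=z(x)$ over
$|x-s_k|\leq\delta$ is such a meridian.

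\smallbreak
\emph{The lines $x=-1$ and $x=-a$.} Here $(x,u)$ are still coordinates,
and the disc $u=\frac12$ gives $\gamma_k=1$. The
relations~\eqref{eq-monodromy} become
\begin{gather}
A_0=B_0,\label{eq-tangent}\\
[A_k,B_k]=1\qquad\text{if } s_k=-a.\label{eq-node}
\end{gather}

\emph{The line $x=a=s_k$.} Take the disc
$u-T(a)=T(a)(x-a)/(2\delta)$. By~\eqref{eq-slope} it is the graph
$(x-1)z+\kappa=T(a)/(2\delta)$. On it $u\neq0$ and
$w=T(a)/(2\delta)+O(1)$, so it lies in $U$ for small $\delta$. Its boundary
goes once along each factor of the torus $|x-a|=\delta$,
$|u-T(a)|=\frac12$. Hence $\gamma_kA_kB_k=1$. Now $h_k^2$ fixes $c$ and
acts on $A_k,B_k$ as conjugation by $A_kB_k$. So~\eqref{eq-monodromy}
reduces to
\begin{equation}\label{eq-asymptote}
[c,A_kB_k]=1\qquad\text{if } s_k=a.
\end{equation}

\emph{The line $x=1$.} Take the disc $u=(1-x)/(2\delta)$, that is, the
graph $F_2=-1/(2\delta)$. It lies in $U$ by~\eqref{eq-cheb}, since
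$|u|\leq\frac12$ on it. Its boundary goes once along each factor of the
torus $|x-1|=\delta$, $|u|=\frac12$. Hence $\gamma_3c=1$,
and~\eqref{eq-monodromy} says that $cyc^{-1}=h_3(y)$. Applying this to
$y=B_3$ and $y=A_3B_3$ we get
\begin{equation}\label{eq-cusp}
A_3=cB_3c^{-1},\qquad [c,A_3B_3]=1.
\end{equation}

All the $\gamma_k$ have been eliminated. So $\pi_1(U)$ is generated by
$c,A_0,B_0$, with defining relations \eqref{eq-tangent}--\eqref{eq-cusp}.

\begin{step} The two presentations.\end{step}

Put $m:=A_0=B_0$. The recursion gives $B_k=m_k$ and
\[
A_1=m_0,\qquad A_2=m_1^{-1}m_0m_1,\qquad A_3=m_2^{-1}A_2m_2,
\]
and~\eqref{eq-cusp} reads
\begin{equation}\label{eq-cusp2}
A_3=m_4,\qquad m_4m_3=m_5m_4.
\end{equation}
Conjugation by $c$ allows us to shift the indices in any relation among
the~$m_j$.

Let $a=-\frac12=s_1$. Relation~\eqref{eq-asymptote} is $m_0m_1=m_1m_2$.
It gives $A_2=A_3=m_2$, so~\eqref{eq-node} is void and~\eqref{eq-cusp2}
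yields $m_2=m_4$. Therefore $m_2=m_0$ and $[m_0,m_1]=1$. Conversely, these
two relations imply all the others.

Let $a=\frac12=s_2$. Relation~\eqref{eq-node} is $[m_0,m_1]=1$. It gives
$A_2=m_0$ and turns the second relation in~\eqref{eq-cusp2} into
$m_3=m_5$, that is, $m_2=m_0$. The first one then holds automatically,
and~\eqref{eq-asymptote} becomes $m_0^2=m_1^2$.
\end{proof}

It remains to replace $QR$ by a transversal line. The following lemma is
standard, cf.~\cite{Oka}.

\begin{lemma}\label{lem-central}
Let $\cD=\{F=0\}$ be a plane curve, $W:=\CC^3\setminus\{F=0\}$, and
$L\not\subset\cD$ a line. If a meridian of $L$ is central in
$\pi_1(\PP^2\setminus(\cD\cup L))$, then this group is isomorphic to
$\pi_1(W)$, by an isomorphism which respects the meridians of each
component of $\cD$. The hypothesis holds if $L$ is transversal to $\cD$.
\end{lemma}

\begin{proof}
Let $L=\{t=0\}$, let $\ell$ be its meridian, and identify
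$V:=\PP^2\setminus(\cD\cup L)$ with $W\cap\{t=1\}$. Then
$W\setminus\{t=0\}\cong V\times\CC^*$, and $(\ell,1)\in\pi_1(V)\times\ZZ$ is
a meridian of the plane $t=0$. If $\ell$ is central, killing $(\ell,1)$
leaves $\pi_1(V)$.

If $L$ is transversal, it has a tubular neighbourhood which meets $V$ in
the product of $L\setminus\cD$ and a punctured disc. The meridian $\ell$
is central in the group of this product. The neighbourhood contains a
generic line, so this group maps onto $\pi_1(V)$ by Zariski's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\eqref{main-groups}]
By Proposition~\ref{prop-affine}, the subgroup
$N:=\langle c^2,m_0,m_1\rangle$ of $\pi_1(U)$ is abelian of index two. It
consists of the loops along which $F_2$ has even winding number.
By~\eqref{eq-leading}, the torus $|x|=|z|=\rho$ lies in $U$ for large
$\rho$. Its diagonal $x=z$ is the inverse of a meridian of $QR$, and
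belongs to $N$ because $F_2$ winds twice along it. It commutes with the
circle $x=\rho$ of the torus, along which $F_2$ winds once. The meridian
of $QR$ thus commutes with $N$ and with an element outside $N$, so it is
central.

Lemma~\ref{lem-central}, applied to $QR$ and to the transversal line,
gives $G^{(i)}\cong\pi_1(U)$. Put $e_1:=c$ and $e_2:=m$. The relation
$m_2=m_0$ is $[e_2,e_1^2]=1$. Given this, $[m_0,m_1]=1$ is
$(e_1e_2)^2=(e_2e_1)^2$, because $(cm)^2=m_1m_2c^2$ and
$(mc)^2=m_0m_1c^2$. Lastly, $m_0^2=m_1^2$ is $[e_1,e_2^2]=1$.
\end{proof}

\section{Characteristic varieties}\label{sect-char}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-affine},
\[
G^{(1)}\cong\frac{\ZZ m_0\oplus\ZZ m_1}{\langle 2m_1-2m_0\rangle}\rtimes\ZZ,
\qquad
G^{(2)}\cong(\ZZ m_0\oplus\ZZ m_1)\rtimes\ZZ,
\]
where the generator $c$ of $\ZZ$ interchanges $m_0$ and $m_1$. The
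commutator subgroup is generated by $m_1m_0^{-1}$. This element has order
$2$ in $G^{(1)}$ and infinite order in $G^{(2)}$; it is inverted by $c$ and
commutes with $m$. Therefore
\begin{equation}\label{eq-modules}
M^{(1)}=\Lambda/(2,\,t_1+1,\,t_2-1),\qquad
M^{(2)}=\Lambda/(t_1+1,\,t_2-1).
\end{equation}
This gives $\Char_1$ over every field. Both modules are cyclic, so their
higher exterior powers vanish. Deleting the conic or the quartic kills $c$
or $m$ and leaves a cyclic group, whose characteristic varieties are
empty. Hence the coordinate component $(-1,1)$ is essential, which
proves~\eqref{main-char}.

The group $\pi_1(\PP^2\setminus\cC_6^{(i)})$ is the quotient of $G^{(i)}$ by
the meridian of the transversal line. This meridian is central and has
infinite order in the abelianization $\ZZ^2$, so the quotient has the same
commutator subgroup as $G^{(i)}$. That subgroup is $\ZZ/2\ZZ$ for $i=1$ and
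$\ZZ$ for $i=2$, which proves~\eqref{main-pair}. In particular the two
sextics are not projectively equivalent, and by
Proposition~\ref{prop-class} there are exactly two orbits in~$\cM$.
\end{proof}

\begin{remark}
Other invariants of the pair computed in~\cite{ACC} can be read off as
well. Since deleting a component leaves a cyclic group, the residual
modules are the quotients $M^{(i)}/(t_j-1)M^{(i)}$.
By~\eqref{eq-modules} they are $\ZZ$ for $i=j=2$ and $\ZZ/2\ZZ$ otherwise.
The unbranched double cover defined by the conic has fundamental group
$N$, which is $\ZZ^2\oplus\ZZ/2\ZZ$ for $i=1$ and $\ZZ^3$ for $i=2$. For
$a=-\frac12$, equations \eqref{eq-slope} and~\eqref{eq-cheb} give
\[
F_4=\bigl((x-1)z+\kappa\bigr)^2-8(x-1)^2F_2,
\]
which is the pencil of~\cite{ACL1}.
\end{remark}

\begin{remark}
The intermediate presentation of $\pi_1(\PP^2\setminus\cC_6^{(1)})$ in
Step~3 of the arXiv version of~\cite{ACC} appears to be misprinted. It
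maps onto the infinite dihedral group, whereas $G^{(1)}$ has finite
commutator subgroup. The final presentations given there are the ones
proved above.
\end{remark}

\end{document}
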